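# A short proof of the density expansion for the Euler scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guyon proved that the transition densities of a uniformly elliptic diffusion and of its Euler scheme satisfy $p_n-p=\pi/n+\pi_n/n^2$, with Gaussian bounds on all space derivatives at all times $t\in(0,1]$. We give a short, self-contained proof, which includes the bounds on $p$ and $p_n$ themselves. We estimate operators on functions $e^{\zeta\cdot x}g(x)$, one complex frequency $\zeta$ at a time, and pass to kernels only at the end. The proof also improves the bound on $\pi_n$ by a factor $\sqrt t$, which is optimal.

## 1. Introduction

### Setting

Let $X^x$ solve $dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t$ in $\mathbb R^d$, with $X_0=x$. Throughout, we make Guyon's assumptions:

> $b$ and $\sigma$ belong to $C_b^\infty$, that is, they are smooth and bounded together with all their derivatives. Moreover $a=\sigma\sigma^*\ge\eta I$ for some $\eta>0$.

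Let $X^{n,x}$ be the continuous-time Euler scheme with step $h=1/n$. All times lie in $[0,1]$. Put
$$P_tf(x)=\mathbb Ef(X^x_t),\qquad P^n_tf(x)=\mathbb Ef(X^{n,x}_t),\qquad Q_sf(x)=\mathbb Ef\big(x+sb(x)+\sigma(x)B_s\big).$$
By the definition of the scheme, $P^n_{jh+s}=Q_h^jQ_s$ for $0\le s\le h$.

Write the generator as
$$L=b\cdot\nabla+\tfrac12\operatorname{tr}(a\nabla^2)=\sum_{1\le|\alpha|\le2}c_\alpha\partial^\alpha .$$
We identify a function with the operator of multiplication by it, write $[\,\cdot,\cdot\,]$ for the commutator, and define the third-order operator
$$D=\sum_\alpha[c_\alpha,L]\,\partial^\alpha=-\sum_\alpha\big((Lc_\alpha)+(a\nabla c_\alpha)\cdot\nabla\big)\partial^\alpha .$$
This is the operator $L_2^*$ of [G].

Consider measurable kernels $\kappa(t,x,y)$ on $(0,1]\times\mathbb R^d\times\mathbb R^d$ that are smooth in $(x,y)$. We write $\kappa\in\mathcal K_l$ if for all multi-indices $\beta,\gamma$ there is $C>0$ such that
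$$\big|\partial_y^\beta(\partial_x+\partial_y)^\gamma\kappa(t,x,y)\big|\le C\,t^{-(d+l+|\beta|)/2}\,e^{-|x-y|^2/(Ct)}.\tag{1}$$
A family is *bounded* in $\mathcal K_l$ if the constants can be chosen uniformly over it.

**Theorem.** *For $t\in(0,1]$, the variables $X^x_t$ and $X^{n,x}_t$ have densities $p(t,x,\cdot)$ and $p_n(t,x,\cdot)$, and:*

*(i) $p\in\mathcal K_0$;*

*(ii) $(p_n)_{n\ge1}$ is bounded in $\mathcal K_0$;*

*(iii) $p_n-p=\pi/n+\pi_n/n^2$, where $\pi\in\mathcal K_1$, the sequence $(\pi_n)_{n\ge1}$ is bounded in $\mathcal K_3$, and*
$$\pi(t,x,y)=\frac12\int_0^t\!\!\int_{\mathbb R^d}p(s,x,z)\,D_z\,p(t-s,z,y)\,dz\,ds.\tag{2}$$

### Previous results

Talay and Tubaro [TT] expanded the weak error for smooth test functions. Bally and Talay [BT] treated bounded measurable functions and densities by Malliavin calculus. Konakov and Mammen [KM] expanded the density at a fixed time by the parametrix method.

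Guyon's main theorem [G, Theorem 6] covers all derivatives and all times. His class $\mathcal G_l$ is defined by the bounds
$$|\partial_x^\alpha\partial_y^\beta\kappa|\le Ct^{-(d+l+|\alpha|+|\beta|)/2}e^{-|x-y|^2/(Ct)}.$$
His class $\mathcal G\subset\mathcal G_0$ requires in addition that $|\partial_x^\gamma(\kappa(t,x,x+y\sqrt t))|\le Ct^{-d/2}e^{-|y|^2/C}$. His theorem is the one above with $\mathcal G,\mathcal G_1,\mathcal G_4$ in place of $\mathcal K_0,\mathcal K_1,\mathcal K_3$.

Since $\partial_x=(\partial_x+\partial_y)-\partial_y$ and $t\le1$, we have $\mathcal K_l\subset\mathcal G_l\subset\mathcal G_{l+1}$. The case $\beta=0$ of (1) then gives $\mathcal K_0\subset\mathcal G$. These inclusions preserve boundedness, so our theorem contains his.

Guyon's proof takes (i) from Friedman [F] and the grid-time case of (ii) from [KM]. It then uses a convolution calculus for Gaussian kernels, separate kernel estimates for three remainders, and moment bounds for derivatives of stochastic flows.

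Gobet and Labart [GL] later proved the sharp bound $|p_n-p|\le Cn^{-1}t^{-(d+1)/2}e^{-|x-y|^2/(Ct)}$ under weaker smoothness assumptions, by Malliavin calculus. More recent work still obtains derivative bounds for the scheme by Malliavin calculus [BDG, §5] or quotes them from [KM], as in [MT]. I know of no earlier simplification of the proof of the full theorem.

### What is new

The main contribution is the proof, given in §§2–5. It assumes no heat kernel estimate. It uses no Malliavin calculus, parametrix series or kernel convolution estimates. From stochastic analysis it needs only Itô's formula and isometry, and the existence and Markov property of $X$. A single estimate, Proposition 3, gives (i) and (ii). Part (iii) then follows from Taylor's formula in time.

There are two by-products. The index of the remainder drops from $4$ to the optimal value $3$. Also, the derivatives $\partial_x+\partial_y$ cost no power of $t$ in the bounds for $\pi$ and $\pi_n$.

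Several ingredients are classical:

- Interpolating between the two evolutions by $P^n_sP_{t-s}$ is the method of [TT], also used in [G].
- Deriving Gaussian tails from exponential weights is Davies's method [D].
- The frozen symbol $e^{t\psi}$ below is the usual first approximation in the pseudodifferential construction of fundamental solutions [I] and in its time-sliced versions [K, IL]. We need no symbolic calculus.
- Fournier and Printems [FP] prove existence of densities by comparing characteristic functions with those of one frozen step.

## 2. Operators at a fixed frequency

For $\zeta=\lambda+i\xi\in\mathbb C^d$, put
$$e_\zeta(x)=e^{\zeta\cdot x},\qquad\rho=1+|\zeta|,\qquad w_s=(1+s\rho^2)^{-1}.$$
Let $V_\zeta=e_\zeta\,C_b^\infty(\mathbb R^d;\mathbb C)$, with the norms
$$\|f\|_m=\max_{|\alpha|\le m}\ \sup_x\big|\partial^\alpha(e_{-\zeta}f)(x)\big|.$$
Note that $\|e_\zeta\|_m=1$ for every $m$.

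**Definition.** For a family of linear operators $A$ on the spaces $V_\zeta$, we write $A=O_s(\theta)$ if for all $m,N\in\mathbb N$ there are $C,M$ such that
$$\|Af\|_m\le C\,\theta\,e^{Cs|\lambda|^2}\,w_s^N\,\|f\|_M\qquad(f\in V_\zeta).\tag{3}$$
The constants $C,M$ may change from line to line. They never depend on $\zeta$, $f$, $n$ or a time variable.

The bounds $\theta$ add under sums and integrals of operators with the same subscript $s$. We use three further rules.

* **(R1)** $O_s(\theta)\,O_u(\theta')=O_{s+u}(\theta\theta')$. This holds because $w_sw_u\le w_{s+u}$.
* **(R2)** An operator that is $O_s(s\rho^2\theta)$ is also $O_s(\theta)$. This holds because $s\rho^2w_s\le1$.
* **(R3)** A fixed differential operator of order $k$ with coefficients in $C_b^\infty$ is $O_0(\rho^k)$. Moreover $\partial^\alpha-\zeta^\alpha=O_0(\rho^{|\alpha|-1})$. Both facts follow from $\partial^\alpha(e_\zeta g)=e_\zeta(\zeta+\partial)^\alpha g$.

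Definition (3) allows an arbitrary loss of derivatives. This is harmless, because in the end we take $f=e_\zeta$.

Given $t$, we write $t_j=\min(jh,t)$ and $\tau_j=t_{j+1}-t_j$. Sums over $j$ run over $0\le j<\lceil nt\rceil$. Thus $\sum_j\tau_j=t$, and every $\tau_j$ except possibly the last equals $h$.

## 3. The basic estimate

Let $\psi(x)=\sum_\alpha c_\alpha(x)\zeta^\alpha$, and let $W_s$ be multiplication by $e^{s\psi}$. The formula for the Laplace transform of a Gaussian law gives $Q_se_\zeta=e^{s\psi}e_\zeta$.

**Lemma 1 (one step).** *We have $Q_s=O_s(1)$, $W_s=O_s(1)$ and $Q_s-W_s=O_s(s\rho)$.*

*Proof.* Let $\varphi_s(x,\cdot)$ be the Gaussian density with mean $\sqrt s\,b(x)$ and covariance $a(x)$. By our assumptions, each derivative of $\varphi_s(x,z)$ in $(x,z)$ is bounded by $Ce^{-|z|^2/C}$. For $f=e_\zeta g$,
$$(e_{-\zeta}Q_sf)(x)=\int e^{\sqrt s\,\zeta\cdot z}\,g(x+\sqrt s\,z)\,\varphi_s(x,z)\,dz .$$
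Differentiating in $x$ and integrating by parts in $z$ gives
$$|(\sqrt s\,\zeta)^\beta|\,\|Q_sf\|_m\le C\|f\|_{m+|\beta|}\int e^{\sqrt s\,\lambda\cdot z-|z|^2/C}\,dz\le Ce^{Cs|\lambda|^2}\|f\|_{m+|\beta|}.$$
Since $w_s^{-N}\le C\sum_{|\beta|\le2N}|(\sqrt s\,\zeta)^\beta|$, we obtain $Q_s=O_s(1)$. Taking $f=e_\zeta$ bounds the derivatives of $e^{s\psi}$, so $W_s=O_s(1)$ by Leibniz's rule.

Itô's formula, applied with $x$ fixed, gives
$$Q_sf=f+\int_0^s\sum_\alpha c_\alpha Q_u\partial^\alpha f\,du.$$
The integrand is bounded in each norm, so $s\mapsto Q_sf$ is Lipschitz in each norm for every $f\in V_\zeta$. The same identity then shows that this map is smooth, with
$$Q_s'=\sum_\alpha c_\alpha Q_s\partial^\alpha.\tag{4}$$
All time derivatives of operators are meant in this sense. The product rule applies because, for fixed $\zeta$, the bounds (3) are uniform in time.

Differentiating $u\mapsto W_{s-u}Q_u$ and using (R1) and (R3), we get
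$$Q_s-W_s=\int_0^sW_{s-u}\sum_\alpha c_\alpha Q_u\,(\partial^\alpha-\zeta^\alpha)\,du=O_s(s\rho).\qquad\square$$

Rule (R1) cannot be applied $n$ times, since the constants would accumulate. We first prove a crude bound that is uniform in $n$, and then improve it.

**Lemma 2 (stability).** *For each $m$ there is $C$ such that $\|P^n_tf\|_m\le C\rho^{2m}e^{Ct|\lambda|^2}\|f\|_m$.*

*Proof.* Let $Jf$ be the vector $(\partial^\alpha f)_{|\alpha|\le m}$, with the Euclidean norm. Put $[f]=\sup_xe^{-\lambda\cdot x}|Jf(x)|$, and let $Y(x)=x+sb(x)+\sigma(x)B_s$. By the chain rule,
$$J(f\circ Y)=(I+H)\,(Jf)\circ Y,$$
where the entries of the matrix $H$ are polynomials in $(s,B_s)$ whose coefficients are bounded functions of $x$. These polynomials have no constant term, because $Y$ is the identity map when $(s,B_s)=(0,0)$.

Since $B_s$ is centred, $|\mathbb EH|+\mathbb E|H|^2\le Cs$. Hence $\mathbb E|(I+H)^*v|^2\le1+Cs$ for every unit vector $v$. By the Cauchy–Schwarz inequality,
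$$|\langle v,JQ_sf(x)\rangle|\le[f]\,(1+Cs)^{1/2}\big(\mathbb Ee^{2\lambda\cdot Y(x)}\big)^{1/2}\le[f]\,e^{\lambda\cdot x}e^{Cs(1+|\lambda|^2)}.$$
Thus $[Q_sf]\le e^{Cs(1+|\lambda|^2)}[f]$, and iteration gives $[P^n_tf]\le e^{Ct(1+|\lambda|^2)}[f]$. Finally, Leibniz's rule gives $[f]\le C\rho^m\|f\|_m$ and $\|f\|_m\le C\rho^m[f]$. $\square$

**Proposition 3.** *We have $P^n_t=O_t(1)$ and $P_t=O_t(1)$.*

*Proof.* Fix $m$ and $N$. Call an integer $q\ge0$ *admissible* if there are $C,M$ such that
$$\|P^n_tf\|_m\le C\rho^q\,e^{Ct|\lambda|^2}w_t^N\|f\|_M\qquad\text{for all }n,t,\zeta,f.$$
Since $w_t^{-1}\le2\rho^2$, Lemma 2 shows that $q=2m+2N$ is admissible. We show that if $q\ge1$ is admissible, then so is $q-1$.

Telescoping the sequence $P^n_{t_j}W_{t-t_j}$ gives
$$P^n_t=W_t+\sum_jP^n_{t_j}Z_j,\qquad Z_j=(Q_{\tau_j}-W_{\tau_j})\,W_{t-t_{j+1}}.$$
By Lemma 1 and (R1), $Z_j=O_{t-t_j}(\tau_j\rho)$. Apply the admissibility of $q$ to $P^n_{t_j}$. Then apply (3) to $Z_j$, with $(M,N+2)$ in place of $(m,N)$. For some $M'$, this gives
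$$\|P^n_{t_j}Z_jf\|_m\le C\rho^q\,e^{Ct|\lambda|^2}w_t^N\|f\|_{M'}\cdot\tau_j\,\rho\,w_{t-t_j}^2 .$$
Since $w_s$ decreases in $s$,
$$\sum_j\tau_j\,\rho\,w_{t-t_j}^2\le\rho\int_0^\infty\frac{ds}{(1+s\rho^2)^2}=\frac1\rho .$$
Together with $W_t=O_t(1)$, this shows that $q-1$ is admissible. After finitely many steps we reach $q=0$. Hence $P^n_t=O_t(1)$.

We now let $n\to\infty$. By Itô's isometry, $\varepsilon(t)=\mathbb E|X^{n,x}_t-X^x_t|^2$ satisfies $\varepsilon(t)\le C\int_0^t(\varepsilon(s)+h)\,ds$. Gronwall's lemma gives $\varepsilon(t)\le Ch$. By Lemma 2, $\mathbb Ee^{2\lambda\cdot X^{n,x}_t}$ is bounded in $n$. Uniform integrability therefore gives $P^n_tf\to P_tf$ pointwise for $f\in V_\zeta$.

Each derivative of $e_{-\zeta}P^n_tf$ is bounded uniformly in $n$. By the Arzelà–Ascoli theorem, the limit is smooth and satisfies the same bounds. Hence $P_t=O_t(1)$. $\square$

Itô's formula gives $P_sf=f+\int_0^sP_uLf\,du$ for $f\in V_\zeta$. As in the proof of (4), it follows that $s\mapsto P_sf$ is smooth. Differentiating $P_{s+u}=P_uP_s$ at $u=0$, we obtain
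$$P_s'=P_sL=LP_s.\tag{5}$$

## 4. The expansion

**Proposition 4.** *Let $\Pi_t=\frac12\int_0^tP_sDP_{t-s}\,ds$. Then*
$$P^n_t-P_t=h\,\Pi_t+h^2R^n_t,\qquad\text{with}\quad\Pi_t=O_t(\rho),\quad R^n_t=O_t(\rho^3).$$

*Proof.* Put $F(s)=P^n_sP_{t-s}$, so that $P^n_t-P_t=F(t)-F(0)$. The function $F$ is smooth on each interval $[t_j,t_{j+1}]$. Its derivatives at $t_j$ are taken from the right.

*Step 1: derivatives of $F$.* For $0\le u\le\tau_j$ we have $F(t_j+u)=P^n_{t_j}Q_uP_{t-t_j-u}$. By (4) and (5),
$$F'(t_j+u)=P^n_{t_j}S_uP_{t-t_j-u},\qquad S_u=Q_u'-Q_uL=\sum_\alpha[c_\alpha,Q_u]\,\partial^\alpha .$$
Since $Q_0=I$ and $Q_0'=L$, we have $S_0=0$ and $S_0'=D$. Therefore
$$F'(t_j)=0,\qquad F''(t_j)=P^n_{t_j}DP_{t-t_j}.\tag{6}$$

Multiplication operators commute, so Lemma 1 and (R2) give
$$[c_\alpha,Q_u]=[c_\alpha,Q_u-W_u]=O_u(u\rho)=O_u(\rho^{-1}).$$
By (4), the derivative $Q_u^{(k)}$ is a finite sum of terms $gQ_u\partial^\beta$ with $g\in C_b^\infty$ and $|\beta|\le2k$. The operator $[c_\alpha,\partial^\beta]$ has order at most $|\beta|-1$, so
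$$[c_\alpha,gQ_u\partial^\beta]=g\,[c_\alpha,Q_u]\,\partial^\beta+g\,Q_u\,[c_\alpha,\partial^\beta]=O_u(\rho^{2k-1}).$$
Hence $S_u^{(k)}=O_u(\rho^{2k+1})$ for $k\ge0$. By (5), each time derivative of $P_{t-t_j-u}$ contributes a factor $-L=O_0(\rho^2)$. Proposition 3 and (R1) now give
$$F^{(k)}(s)=O_t(\rho^{2k-1})\qquad(k\ge1).\tag{7}$$

*Step 2: first order.* By (6), (7) and Taylor's formula, $F(t_{j+1})-F(t_j)=O_t(\tau_j^2\rho^3)$. Summing over $j$ and using (R2),
$$P^n_t-P_t=O_t(th\rho^3)=O_t(h\rho).\tag{8}$$

*Step 3: second order.* Put $G(s)=P_sDP_{t-s}$. Then
$$G(s)=O_t(\rho^3),\qquad G'(s)=P_s[L,D]P_{t-s}=O_t(\rho^5).$$
In particular $\Pi_t=O_t(t\rho^3)=O_t(\rho)$.

By (6), and (8) applied at time $t_j$, we have $F''(t_j)-G(t_j)=O_t(h\rho^4)$. Thus $F''(t_j)=G(s)+O_t(h\rho^5)$ for $s\in[t_j,t_{j+1}]$. Taylor's formula gives
$$F(t_{j+1})-F(t_j)=\frac{\tau_j^2}2F''(t_j)+O_t(\tau_j^3\rho^5)=\frac{\tau_j}2\int_{t_j}^{t_{j+1}}G(s)\,ds+O_t(\tau_jh^2\rho^5).$$
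The factor $\tau_j/2$ equals $h/2$, except possibly on the last interval. There, replacing it by $h/2$ costs $O_t(h^2\rho^3)$. Summing over $j$,
$$P^n_t-P_t=h\,\Pi_t+O_t(h^2\rho^3)+O_t(th^2\rho^5).$$
By (R2), the last term is also $O_t(h^2\rho^3)$. $\square$

## 5. Proof of the theorem

Let $t>0$, and let $A$ be one of $P_t$, $P^n_t$, $\Pi_t$, $R^n_t$. We have shown that $A=O_t(\rho^l)$, with $l=0,0,1,3$ respectively. For fixed $\lambda\in\mathbb R^d$, with $\zeta=\lambda+i\xi$, define
$$K_\lambda[A](x,y)=\int e^{-\zeta\cdot y}(Ae_\zeta)(x)\,\frac{d\xi}{(2\pi)^d}=\int e^{\zeta\cdot(x-y)}\,(e_{-\zeta}Ae_\zeta)(x)\,\frac{d\xi}{(2\pi)^d}.$$
In the last integral, $\partial_y$ produces a factor $-\zeta$, while $\partial_x+\partial_y$ acts only on $e_{-\zeta}Ae_\zeta$. Apply (3) with $f=e_\zeta$, $m=|\gamma|$ and $N=d+l+|\beta|$. Since $\rho\,w_t\le t^{-1/2}$ and $\int w_t^d\,d\xi\le Ct^{-d/2}$, the function $K_\lambda[A]$ is smooth and
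$$\big|\partial_y^\beta(\partial_x+\partial_y)^\gamma K_\lambda[A](x,y)\big|\le C\,t^{-(d+l+|\beta|)/2}\,e^{\lambda\cdot(x-y)+Ct|\lambda|^2}.\tag{9}$$

We now identify the four kernels. None of them will depend on $\lambda$.

*The case $A=P_t$ or $P^n_t$.* Let $\mu$ be the law of $X_t^x$ or of $X^{n,x}_t$. The function $\xi\mapsto Ae_\zeta(x)$ is the Fourier transform of the finite measure $e^{\lambda\cdot y}\mu(dy)$, and it is integrable. By Fourier inversion, $\mu$ has the continuous density $K_\lambda[A](x,\cdot)$. This defines $p$ and $p_n$.

*The case $A=\Pi_t$.* For $s<t$ we have $p(t-s,z,y)=K_\lambda[P_{t-s}](z,y)$. For fixed $s,t,y,\lambda$, the integrand defining this kernel and each of its $z$-derivatives are bounded by $e^{\lambda\cdot z}$ times an integrable function of $\xi$. Since $\mathbb Ee^{\lambda\cdot X_s^x}<\infty$, we may apply $P_sD$ under the integral sign:
$$K_\lambda[P_sDP_{t-s}](x,y)=P_sD\big(p(t-s,\cdot,y)\big)(x).\tag{10}$$
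Now integrate in $s$. Fubini's theorem applies because $P_sDP_{t-s}=O_t(\rho^3)$ uniformly in $s$. So $K_\lambda[\Pi_t]$ is the function $\pi(t,\cdot,\cdot)$ of (2).

*The case $A=R^n_t$.* By linearity, $K_\lambda[R^n_t]=n^2(p_n-p)-n\pi$. This is $\pi_n$.

The four kernels are measurable in $(t,x,y)$ by their integral formulas. Since the left side of (9) does not depend on $\lambda$, we may choose $\lambda=(y-x)/(2Ct)$ on the right. The exponential becomes $e^{-|x-y|^2/(4Ct)}$. This gives (1) for $p,p_n,\pi,\pi_n$ with $l=0,0,1,3$, uniformly in $n$. The theorem is proved. $\blacksquare$

## 6. Complements

### Distributions and growing test functions

Let $T$ be a tempered distribution with $|\langle T,\phi\rangle|\le C\sum_{|\alpha|,|\beta|\le q}\sup_y|y^\alpha\partial^\beta\phi(y)|$. Apply $T$ to (iii), and use (1) together with $|y|\le|x|+|x-y|$. This gives
$$\Big|\langle T,(p_n-p)(t,x,\cdot)\rangle-\tfrac1n\langle T,\pi(t,x,\cdot)\rangle\Big|\le C\,n^{-2}\,t^{-(d+3+q)/2}\,(1+|x|^q).$$
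The same argument applies when $T$ acts on $x$ and $y$ is fixed. This is [G, Theorem 7], with $d+3+q$ in place of $d+4+q$.

Next let $f$ be measurable, with $|f(y)|\le Ce^{C|y|^\nu}$ for some $\nu\in(0,2)$. Integrate $\partial_x^\alpha\pi_n$ against $f$ and substitute $y=x+\sqrt t\,z$. This gives
$$\Big|\partial_x^\alpha(P^n_t-P_t)f(x)-\tfrac1n\int f(y)\,\partial_x^\alpha\pi(t,x,y)\,dy\Big|\le C\,n^{-2}\,t^{-(3+|\alpha|)/2}\,e^{C|x|^\nu}.$$
If $|f(y)|\le C(1+|y|^q)$, the last factor can be replaced by $1+|x|^q$. These bounds contain [G, Propositions 2–4]. In this subsection the constants depend on $T$ or $f$.

### The indices 1 and 3 are optimal

Take $d=1$, $b=0$, and a point $x$ where $\omega=a(x)a'(x)\ne0$. Let $f(y)=\sin^3(y-x)$. Since $|f(y)|\le|y-x|^3$, every bounded family of kernels $\kappa$ in $\mathcal G_l$ satisfies
$$\int f(y)\,\kappa(t,x,y)\,dy=O(t^{(3-l)/2}).$$

Direct computation gives $f(x)=Lf(x)=0$, $L^2f(x)=3\omega$ and $Df(x)=-3\omega$. Both $\int f\pi\,dy$ and $\Pi_tf(x)$ equal $\lim_nn(P^n_t-P_t)f(x)$. Hence
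$$P_tf(x)=\tfrac32\omega t^2+O(t^3),\qquad\int f(y)\,\pi(t,x,y)\,dy=-\tfrac32\omega t+O(t^2).$$
So $\pi\notin\mathcal G_l$ for $l<1$.

Now take $t=h/2$. Then $P^n_tf(x)=Q_tf(x)=0$ by symmetry, and
$$\int f(y)\,\pi_n(t,x,y)\,dy=-\tfrac38\omega+\tfrac34\omega+O(h)=\tfrac38\omega+O(h).$$
So $(\pi_n)$ is not bounded in $\mathcal G_l$ for any $l<3$.

### Higher orders

The same argument gives the expansion with $n$-dependent coefficients considered in [KM] and [G, Theorem 8]. Let $\underline t=\lfloor nt\rfloor h$. For every $r\ge1$,
$$p_n-p=\sum_{k=1}^{r-1}h^k\pi_{n,k}+\sum_{k=2}^r(t-\underline t)^k\pi'_{n,k}+h^r\pi''_{n,r},$$
where the families $(\pi_{n,k})_n$, $(\pi'_{n,k})_n$ and $(\pi''_{n,k})_n$ are bounded in $\mathcal K_{2k-1}$.

To see this, expand $F$ to order $r$ on each interval $[t_j,t_{j+1}]$. Let $\pi_{n,k}$ and $\pi'_{n,k}$ be the kernels of
$$\frac h{(k+1)!}\sum_{j<\lfloor nt\rfloor}F^{(k+1)}(t_j)\qquad\text{and}\qquad\frac1{k!}F^{(k)}(\underline t),$$
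the second being taken as $0$ when $t=\underline t$. By (7) and (R2), both operators are $O_t(\rho^{2k-1})$. The Taylor remainders sum to $O_t(th^r\rho^{2r+1})=O_t(h^r\rho^{2r-1})$.

Each $F^{(k)}(t_j)$ has the form $P^n_{t_j}D_kP_{t-t_j}$, where $D_k$ is a differential operator with coefficients in $C_b^\infty$. The argument for (10) shows that its kernel does not depend on $\lambda$. By linearity the same holds for the remainder, and (9) gives the stated bounds.

The arXiv version of [G] states the index $2k$ for $\pi'_{n,k}$ and $\pi''_{n,k}$, and the index $2k-2$ for $\pi_{n,k}$. The latter appears to be an indexing slip for $2k$. It cannot hold for $k=1$, because $\pi_{n,1}\to\pi$ pointwise and $\pi\notin\mathcal G_0$ in the example above.
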